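\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,array}
\numberwithin{equation}{section}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\newcommand{\CS}{\mathcal S}
\newcommand{\CM}{\mathcal M}
\newcommand{\CK}{\mathcal K}
\newcommand{\CV}{\mathcal V}
\newcommand{\CA}{\mathcal A}
\newcommand{\bR}{\mathbb R}
\newcommand{\Ft}{\tilde F}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\st}[1]{\medskip\noindent{\it #1:}}
\newcommand{\pf}{\st{Proof}\ }

\begin{document}

\title{Gauged $D=5$ vector-multiplet horizons with arbitrary superpotential,
and a sharp criterion for varying-moduli black rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the compact supersymmetric near-horizon geometries of gauged $D=5$
supergravity with abelian vector multiplets, for every cubic prepotential and
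every gauging. We assume no symmetry and impose no condition on the
superpotential $\Phi=\chi V_IX^I$ or on the scalar potential. A horizon either
is locally homogeneous with constant moduli, or has a $T^2$ action and is given
in closed form. In the second case its section is $S^1\times S^2$ exactly when
the electric field $\alpha$ vanishes. This is the case left undecided by
Kayani's recent no-go theorem.

We decide it. Smoothness of such a ring is one algebraic condition on its
magnetic flux $p$: either $C_{IJK}p^Ip^Jp^K=0$ or $V_Ip^I=0$, according to the
type of twist. When the scalar manifold is complete, a varying-moduli ring
horizon exists if and only if $\Phi$ vanishes somewhere on the scalar manifold.
In particular there is none in a complete model with a supersymmetric $AdS_5$
vacuum. Two examples show that this is optimal: a smooth ring in the $STU$
model on which $\Phi$ and the potential are both positive, and a smooth ring in
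an incomplete model with a supersymmetric $AdS_5$ vacuum.
\end{abstract}

\section{Introduction}

A supersymmetric black hole is extremal, so a list of the supersymmetric
near-horizon geometries of a theory restricts the black holes it can have. In
gauged $D=5$ supergravity the entry of most interest is a horizon section
$\CS\cong S^1\times S^2$, that of a black ring. The minimal theory has no such
horizon \cite{klr,ggs}. With vector multiplets there are ring horizons with
constant moduli \cite{kl}, and these remain candidates for $AdS_5$ black rings
(see \cite{ct} for a recent discussion). This paper determines all the other
ring horizons.

Earlier work is of two kinds. The first assumes extra structure. Kunduri and
Lucietti \cite{kl} took a symmetric scalar manifold, a positive gauging and two
rotational symmetries, and found that every ring with varying moduli then has a
conical singularity. Half-supersymmetric solutions for a general prepotential
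were classified locally in \cite{half,null}, and applied to horizons in
\cite{gs} under assumptions on the spinor bilinears. The second kind uses
compactness of $\CS$ in place of symmetry. In this way Kayani \cite{kayani}
proved that supersymmetry doubles, extending \cite{ggps}. In \cite{source} he
then constructed a second rotational Killing field, assuming that the
superpotential $\Phi$ has no zero on $\CS$. He also excluded varying-moduli
rings when the electric field $\alpha$ is not identically zero.

Two restrictions thus remain in \cite{source}: the hypothesis on $\Phi$, and
the sub-branch $\alpha\equiv0$, whose topology is the first open problem posed
there. We remove both.

\begin{center}
\begin{tabular}{L{1.9cm}L{2.5cm}L{3.8cm}L{3.7cm}}
\hline
& scalar manifold & assumed & varying-moduli rings\\
\hline
\cite{kl} & symmetric & $U(1)^2$ symmetry, positive gauging & excluded\\
\cite{source} & any & $\Phi\neq0$ on $\CS$ & excluded if $\alpha\not\equiv0$\\
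This paper & any & neither & classified\\
\hline
\end{tabular}
\end{center}

A {\it model} consists of a cubic $\CV(y)=\frac16C(y,y,y)$ on $\bR^n$, a
covector $v_I=\chi V_I\neq0$, and a scalar manifold $\CM$. The latter is a
connected open subset of $\{\CV=1\}$ on which the coupling matrix $Q_{IJ}$ is
positive definite. We write $\CK=\bR_+\CM$ and $\Phi=v_IX^I$. A {\it horizon}
is a smooth supersymmetric near-horizon solution whose section $\CS$ is
compact, connected, oriented and without boundary.

The inhomogeneous horizons will be described by the following data. A
{\it profile} consists of
\begin{itemize}
\item a continuous curve $y=\sigma^{1/2}X:[x_1,x_2]\to\CK$, with $X\in\CM$,
such that
\begin{equation}\label{line}
\sigma X_I=\tfrac16C_{IJK}y^Jy^K=k_I+v_Ix
\end{equation}
for constants $k_I$ (such a curve is automatically analytic);
\item an affine function $\ell(x)$ of slope $-c/2\leq0$, and a constant $\nu$,
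with $\nu=0$ if $c=0$.
\end{itemize}
We require that
\begin{equation}\label{Pi}
\Pi=\sigma^3-\ell^2-\nu^2
\end{equation}
be positive on $(x_1,x_2)$, with simple zeros at both ends. Put
\begin{equation}\label{merid}
m_a=\frac{\big(\nu,\,-\ell(x_a)\big)}{\Pi'(x_a)}\in\bR^2,\qquad a=1,2 .
\end{equation}
A lattice $\Lambda\subset\bR^2$ is {\it adapted} if $2\pi m_1$ and $2\pi m_2$
are primitive elements of it.

\medskip\noindent{\bf Theorem A} (Propositions 5.1--5.3). {\it In any model,
every horizon is of one of two types.

{\rm(a)} The moduli are constant and $\CS$ is locally one of the homogeneous
geometries of \cite[\S3.3]{kl}.

{\rm(b)} For some profile and adapted lattice $\Lambda$, the solution is
\begin{equation}\label{five}
\begin{gathered}
ds^2=\sigma\Big[2\,dt\,d\rho+2c\rho\,dt\,d\varphi_1+d\varphi_1^2+d\varphi_2^2
+\frac{dx^2}{4\Pi}\Big]-\theta^2,\\
F^I=d(X^I\theta),\qquad
\theta=\sigma^{-1}\big[\nu\,(d\varphi_1+c\rho\,dt)-\ell\,d\varphi_2\big].
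\end{gathered}
\end{equation}
Here $(\varphi_1,\varphi_2)\in\bR^2/\Lambda$, the horizon is at $\rho=0$, and
the circle generated by $m_a$ shrinks at $x=x_a$.

Conversely, every profile with an adapted lattice defines a horizon.}

\medskip\noindent
For a profile with $\nu=0$ put $\ve_a=\operatorname{sgn}\ell(x_a)$ and
$p=\ve_2\,y(x_2)-\ve_1\,y(x_1)$. This vector is proportional to the magnetic
flux through the $(x,\varphi_2)$ sphere.

\medskip\noindent{\bf Theorem B} (Corollary 5.4 and Section 6). {\it

{\rm(i)} A horizon of type {\rm(b)} has $\alpha=-c\nu/\sigma^2$. If
$\alpha\not\equiv0$, then $\CS$ is $S^3$ or a lens space. If $\alpha\equiv0$,
then $\CS\cong S^1\times S^2$ and the moduli vary. A profile with $\nu=0$ has an
adapted lattice if and only if one of the following holds:
\[
{\rm(T)}\quad\ve_1=\ve_2,\ \ C(p,p,p)=0;\qquad\qquad
{\rm(A)}\quad\ve_1=-\ve_2,\ \ v(p)=0 .
\]

{\rm(ii)} Let $\CM$ be geodesically complete. Then the model has a horizon with
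$\CS\cong S^1\times S^2$ and varying moduli if and only if $\Phi$ vanishes at
some point of $\CM$. If the model has a supersymmetric $AdS_5$ vacuum, it has
no such horizon.

{\rm(iii)} There is such a horizon in the $STU$ model, with a gauging of mixed
sign, on which $\Phi$ and the potential $U$ are everywhere positive. There is
another, also with $\Phi,U>0$, in an incomplete model that has a supersymmetric
$AdS_5$ vacuum.}

\medskip\noindent
Part (ii) covers all symmetric and homogeneous scalar manifolds, and the
inhomogeneous complete ones \cite{cns}. Part (iii) shows that the no-go of
\cite{source} cannot be extended to $\alpha\equiv0$ under the hypotheses made
there. What matters is the behaviour of $\Phi$ on all of $\CM$, including
values of the moduli that the horizon never takes.

Theorem A comes from one complex bilinear of the two horizon spinors. Its
vector part is Killing by a direct computation, and its real and imaginary
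parts give both rotational fields at once. Its scalar part, multiplied by a
spinor norm, is an affine function of $x$. The Fierz identities then give the
metric, and we never divide by $\Phi$. For Theorem B, condition (T) makes the
prepotential a concave quadratic along the line through $y(x_1)$ and $y(x_2)$.
That line must then meet $\{v=0\}$ before it leaves $\{\CV>0\}$.

We claim no novelty for the local metrics (\ref{five}). They are those of
\cite[\S4.2]{kl} when $\CM$ is symmetric, and for general prepotentials see
\cite[\S6]{gs} and \cite{null}. The case $\alpha\not\equiv0$ of Theorem B(i) is
due to \cite{source} when $\Phi$ has no zero. For symmetric $\CM$ with positive
gauging, the non-existence in (ii) also follows by combining \cite{source} with
\cite[\S4.3.1]{kl}. Conditions (T) and (A) correspond to the twist and
anti-twist of \cite{fgs}, and evaluating the prepotential at the two poles is
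familiar from gravitational blocks \cite{loc}. To our knowledge the following
are new: the global classification without hypotheses, the flux criterion, the
equivalence in (ii), and the smooth rings in (iii).

Section 2 states the results we import. Sections 3 and 4 derive the first-order
system and the Killing fields. Section 5 proves Theorem A, and Section 6 treats
rings. The field equations are checked in Appendix A.

\subsection{Conventions}

We follow \cite{kayani,source}. On $\CM$ put $X_I=\frac16C_{IJK}X^JX^K$ and
\[
Q_{IJ}=\tfrac92X_IX_J-\tfrac12C_{IJK}X^K,\qquad
D^I=\big(Q^{IJ}-\tfrac23X^IX^J\big)v_J,\qquad \kappa=v_ID^I .
\]
In the notation of \cite{source}, $D^I=\chi C^I$ and $\kappa=\chi^2K$. Then
$X_ID^I=0$ and
\begin{equation}\label{vsg}
\begin{gathered}
Q_{IJ}X^J=\tfrac32X_I,\qquad dX_I=-\tfrac23Q_{IJ}\,dX^J,\\
Q_{IJ}D^J=v_I-\Phi X_I,\qquad \chi^2U=6\Phi^2-\tfrac92\kappa .
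\end{gathered}
\end{equation}
A supersymmetric $AdS_5$ vacuum is a point $X_*\in\CM$ with
$v_I=\Phi(X_*)X_{*I}$.

The form $C(X,\cdot,\cdot)$ is positive on $X$, and equals $-2Q$ on the
orthogonal complement $T_X\CM$. So $Q>0$ exactly when this form has signature
$(1,n-1)$. In particular $y\mapsto\frac16C(y,y,\cdot)$ is a local analytic
diffeomorphism on $\CK$, and a curve obeying (\ref{line}) is analytic up to and
beyond its end points.

The near-horizon fields are
\[
ds^2=2\,dt\big(dr+rh-\tfrac12r^2\Delta\,dt\big)+\gamma,\qquad
F^I=-d(r\alpha^Idt)+\Ft^I ,
\]
where $h,\Delta,\gamma,\alpha^I,\Ft^I$ and $X^I$ live on $\CS$. We identify
vectors with one-forms using $\gamma$, and write $\Ft^I_{ij}=\e_{ijk}b^I_k$. We
split $b^I=fX^I+g^I$ and $\alpha^I=\alpha X^I+L^I$, with $X_Ig^I=X_IL^I=0$. Dot
and cross products are extended complex-bilinearly.

\subsection{The horizon Killing spinor equations}

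Each lightcone chirality is a two-component spinor on $\CS$. We write
$\psi=\eta_+$ and $\eta=\eta_-$. Let $\tau_i$ be the Pauli matrices, so that
$\Gamma_i=\mp\tau_i$ on $\eta_\pm$. Let $\hat\nabla=\nabla-\frac{3i}2\CA$ be the
spin$^c$ connection, where $d\CA=v_I\Ft^I$, and put
\[
\mathsf E_i=\tfrac14(h-f)_i+\big(\tfrac12\Phi+\tfrac i4\alpha\big)\tau_i,\qquad
\mathsf B_i=\tfrac i2\e_{ijk}\tau_jf_k=-\mathsf B_i^\dagger .
\]
Equations (3.27)--(3.30) of \cite{kayani} then read
\begin{align}
\hat\nabla_i\psi&=(\mathsf E_i^\dagger-\mathsf B_i)\psi,&
\big[(g^I-\nabla X^I)\cdot\tau-3D^I+iL^I\big]\psi&=0,\label{ksep}\\
\hat\nabla_i\eta&=(\mathsf B_i-\mathsf E_i)\eta,&
\big[(g^I+\nabla X^I)\cdot\tau-3D^I-iL^I\big]\eta&=0.\label{ksem}
\end{align}
The Hermitian product $\langle\,,\rangle$ is antilinear in its first entry.

\section{Results established in \cite{kayani}}

We use three facts from \cite{kayani}. They hold for any solution of the field
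equations with $\CS$ compact, connected and without boundary.
\begin{itemize}
\item[(R1)] The five-dimensional Killing spinors correspond to pairs of
solutions of (\ref{ksep}) and (\ref{ksem}) (\S\S3.2--3.3).
\item[(R2)] The solution spaces of (\ref{ksep}) and (\ref{ksem}) have equal
dimension, and each solution of (\ref{ksep}) has constant norm (\S4 and
equations (5.2)--(5.5)).
\item[(R3)] If $\eta$ solves (\ref{ksem}), then the possibly zero spinor
\[
\big[\tfrac12(h+f)\cdot\tau+i\alpha-\Phi\big]\eta
\]
solves (\ref{ksep}). This is a constant multiple of $\Gamma_+\Theta_-\eta_-$
(equation (3.31)).
\end{itemize}

\st{Remark (the sign of $U$)} Reference \cite{kayani} lists $U\geq0$ among its
assumptions, but it plays no part in these three facts. (R1) and (R3) are
identities that follow from the field equations. (R2) follows from the
vanishing of the index in odd dimension and from the Lichnerowicz identities
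(4.16) and (4.18) of that paper, whose right-hand sides are non-negative
because $Q>0$. The sign of $U$ enters afterwards, in \S5.1, to show that the
spinor in (R3) is non-zero. We do not use that result.

\section{The first-order system}

By (R1) and (R2), a horizon has non-zero solutions $\psi$ and $\eta$. They
vanish nowhere, since each is parallel for a connection. Normalise $|\psi|=1$
and define
\[
\sigma=|\eta|^2,\qquad Z=-\langle\psi,\tau\psi\rangle,\qquad
W=\sigma^{-1}\langle\eta,\tau\eta\rangle,
\]
\[
P=Z+W,\qquad N=Z-W,\qquad u=\Phi P-h,\qquad \zeta=f-\Phi Z .
\]
Both $Z$ and $W$ are unit vectors, with $Z\cdot\tau\,\psi=-\psi$ and
$W\cdot\tau\,\eta=\eta$. The next lemma is contained in \cite{source}. We prove
it to show that it needs no hypothesis on $\Phi$.

\st{Lemma 3.1} One has $L^I=0$ and
\begin{gather}
dX^I=\tfrac32D^IP,\qquad g^I=-\tfrac32D^IN,\label{dX}\\
f=h-2\Phi Z=-u-\Phi N,\qquad d\sigma=-\Phi\sigma P,\label{dsig}\\
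\hat\nabla_i\psi=\tfrac i2\Omega_{ij}\tau_j\psi,\qquad
\Omega_{ij}=-\tfrac12\alpha\,\delta_{ij}-\e_{ijk}\zeta_k,\label{Omega}\\
\nabla_iZ_j=-\tfrac12\alpha\,\e_{ijk}Z_k+\delta_{ij}\,\zeta\cdot Z-Z_i\zeta_j,
\qquad \nabla\cdot P=2f\cdot N-4\Phi .\label{dZ}
\end{gather}

\pf Pair the algebraic equation in (\ref{ksep}) with $\psi$. The imaginary part
gives $L^I=0$. The two algebraic equations then say that $g^I-dX^I=-3D^IZ$ and
$g^I+dX^I=3D^IW$, which is (\ref{dX}).

The differential equations give $0=d|\psi|^2=\frac12(h-f)-\Phi Z$ and
$d\sigma=-[\frac12(h-f)+\Phi W]\sigma$, which is (\ref{dsig}). Multiplying
$Z\cdot\tau\,\psi=-\psi$ by $\tau_i$ gives
$(\tau_i+Z_i)\psi=i\e_{ijk}\tau_jZ_k\psi$. This turns (\ref{ksep}) into
(\ref{Omega}).

Differentiating the bilinears now gives $\nabla_iZ_j$ as stated, and
\[
\nabla_iW_j=-\tfrac12\alpha\,\e_{ijk}W_k+\Phi(W_iW_j-\delta_{ij})
-\delta_{ij}\,f\cdot W+W_if_j .
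\]
Adding the two traces gives $\nabla\cdot P$. $\square$

\st{Lemma 3.2} There are a smooth function $x$ on $\CS$ and constants $k_I$
such that $dx=-\sigma P$ and $\sigma X_I=k_I+v_Ix$.

\pf By (\ref{vsg}) and (\ref{dX}), $dX_I=-(v_I-\Phi X_I)P$. With (\ref{dsig})
this gives $d(\sigma X_I)=-v_I\sigma P$. Take $x=\sigma X_I/v_I$ for one index
with $v_I\neq0$. $\square$

\st{Lemma 3.3} After a constant change of the phase of $\psi$, there is a
constant $c\geq0$ such that
\begin{equation}\label{double}
(i\alpha-u\cdot\tau)\eta=c\,\psi .
\end{equation}

\pf By (\ref{dsig}) and $W\cdot\tau\,\eta=\eta$, the left-hand side is the
spinor $\psi'$ of (R3). If $\psi'=0$, take $c=0$. Otherwise apply Lemma 3.1 to
$\psi'$. Its unit vector $Z'$ satisfies $\Phi Z'=\Phi Z$ and $D^IZ'=D^IZ$. Since
$v_I=\Phi X_I+Q_{IJ}D^J\neq0$, we get $Z'=Z$. So $\psi'$ is a pointwise multiple
of $\psi$. The factor is constant because both spinors are parallel.
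$\square$

\section{A complex Killing field}

Consider the gauge-invariant bilinears
\[
s=s_1+is_2=\langle\psi,\eta\rangle,\qquad
\xi=\xi_1+i\xi_2=\langle\psi,\tau\eta\rangle .
\]
The subscripts $1,2$ label real and imaginary parts, not components.

\st{Lemma 4.1} For any spinors with $|\psi|=1$ and $\eta\neq0$,
\begin{gather}
\xi\cdot\xi=s^2,\qquad \xi\cdot\bar\xi=2\sigma-|s|^2,\qquad
|s|^2=\sigma\big(1-\tfrac14|P|^2\big),\label{F1}\\
Z\cdot\xi=-s,\qquad P\cdot\xi=0,\qquad \xi_1\times\xi_2=\tfrac12\sigma P,
\label{F2}\\
iN\times\xi=sP,\qquad iP\times\xi=2\xi+sN .\label{F3}
\end{gather}

\pf Choose an oriented orthonormal frame with $N=2\cos\beta\,e_1$ and
$P=2\sin\beta\,e_3$, where $0\leq\beta\leq\pi/2$. Put
$\mu_\pm^2=\frac12(1\pm\sin\beta)$ with $\mu_\pm\geq0$. Up to a common phase,
$\psi=(\mu_-,-\mu_+)$ and $\eta=\sigma^{1/2}e^{i\vartheta}(\mu_+,-\mu_-)$ for
some $\vartheta$. Hence
\[
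s=\sigma^{1/2}e^{i\vartheta}\cos\beta,\qquad
\xi=-\sigma^{1/2}e^{i\vartheta}(e_1+i\sin\beta\,e_2).
\]
Each identity follows by substitution. $\square$

\st{Proposition 4.2} On every horizon,
\begin{equation}\label{dxi}
ds=i\,\xi\times f,\qquad \nabla_i\xi_j=\e_{ijk}\omega_k,\qquad
\omega=\big(i\Phi-\tfrac12\alpha\big)\xi+isf .
\end{equation}
In particular $\xi_1$ and $\xi_2$ are Killing fields on all of $\CS$.

\pf For $M=1$ or $M=\tau_j$, equations (\ref{ksep}) and (\ref{ksem}) give
\[
\nabla_i\langle\psi,M\eta\rangle
=\big\langle\psi,\big([\mathsf E_i,M]+\{\mathsf B_i,M\}\big)\eta\big\rangle .
\]
The case $M=1$ is the first formula. For the second, use
$[\mathsf E_i,\tau_j]=(i\Phi-\frac12\alpha)\e_{ijk}\tau_k$ and
$\{\mathsf B_i,\tau_j\}=i\e_{ijk}f_k$. $\square$

\st{Proposition 4.3} There are an affine function $\ell(x)$ of slope $-c/2$ and
a constant $\nu$ such that
\begin{equation}\label{main}
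\sigma s=\ell+i\nu,\qquad \sigma\alpha=-c\,s_2,\qquad \sigma u=-c\,\xi_1 .
\end{equation}
If $c=0$ we may take $\nu=0$. Moreover
\begin{equation}\label{flux}
\iota_\xi\Ft^I=i\,d(sX^I).
\end{equation}

\pf Pair (\ref{double}) with $\eta$ and with $\tau\eta$. This gives
\[
cs=-\sigma(i\alpha+u\cdot W),\qquad
c\xi=-\sigma\big[u+i(\alpha W+W\times u)\big],
\]
and hence the last two relations in (\ref{main}). Now insert
$f=c\,\xi_1/\sigma-\Phi N$ and use (\ref{F2}) and (\ref{F3}):
\begin{equation}\label{cross}
i\,\xi\times f=\frac c\sigma\,\xi_1\times\xi_2+i\Phi\,N\times\xi
=\big(\tfrac12c+\Phi s\big)P .
\end{equation}
By (\ref{dxi}) and (\ref{dsig}),
$d(\sigma s)=\frac12c\,\sigma P=-\frac12c\,dx$. This is the first relation in
(\ref{main}). If $c=0$, the phase of $\psi$ is still free, and we use it to make
the constant $\sigma s$ real. Finally,
\[
\iota_\xi\Ft^I=b^I\times\xi=X^If\times\xi-\tfrac32D^IN\times\xi
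=iX^Ids+is\,dX^I .\qquad\square
\]

\st{Remark (comparison with \cite{source})} The field $\tilde V=\sigma u$ of
\cite{source} is $-c\,\xi_1$. The second field constructed there,
$\sigma(\alpha Z-Z\times u)$, is $c\,\xi_2$. The two first integrals of that
paper are $\alpha\sigma^2=-c\nu$ and $\sigma(\alpha^2+|u|^2)=c^2$. Our fields
$\xi_1,\xi_2$ also survive when $c=0$.

\medskip
By (\ref{main}) and (\ref{F2}) we have $u\cdot P=0$. Lemma A.1 therefore
applies to every horizon, and gives $\Delta=\alpha^2$.

\section{Classification}

Type (a) of Theorem A is the case $P\equiv0$, and type (b) is the case
$P\not\equiv0$. By (\ref{dX}), every horizon with varying moduli is of type (b).

\subsection{The homogeneous branch}

\st{Proposition 5.1} If $P\equiv0$, then $X^I$ and $\alpha$ are constant, $Z$ is
a unit Killing field, and $h=3\Phi Z$. The local quotient of $\CS$ by $Z$ has
constant curvature $\alpha^2+9\kappa-3\Phi^2$. If in addition
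$\CS\cong S^1\times S^2$, then $\alpha=0$ and $3\kappa>\Phi^2$.

\pf The functions $x,\sigma,X^I,s$ and $\alpha$ are constant. By (\ref{F3}),
$\xi=-sZ$, so $u$ and $f$ are parallel to $Z$. The equation $\nabla\cdot P=0$
then gives $f=\Phi Z$. Thus $\zeta=0$, $h=3\Phi Z$ and
$\nabla_iZ_j=-\frac12\alpha\,\e_{ijk}Z_k$. Equation (\ref{Eij}) becomes
\[
R_{ij}=\tfrac12\alpha^2Z_iZ_j
+\big(\tfrac12\alpha^2+9\kappa-3\Phi^2\big)(\delta_{ij}-Z_iZ_j),
\]
and O'Neill's formula gives the curvature of the quotient.

These are the geometries of \cite[\S3.3]{kl} and
\cite[Proposition 7.4]{source}. Their universal cover is diffeomorphic to $S^3$
or $\bR^3$, unless $\alpha=0$ and the quotient is positively curved. $\square$

\medskip
Homogeneity on this branch is only local. For example, the product of a circle
with a compact hyperbolic surface has just one global Killing field.

\subsection{The toric branch}

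\st{Proposition 5.2} A horizon with $P\not\equiv0$ is given by (\ref{five}) for
some profile and adapted lattice.

\pf {\it The torus.} Since $P\cdot\xi=0$, the fields $\xi_1,\xi_2$ preserve $x$,
$\sigma$, $X^I$ and $s$. By (\ref{F1}),
\begin{equation}\label{gram}
|\xi_1|^2=\sigma-s_2^2,\qquad |\xi_2|^2=\sigma-s_1^2,\qquad
\xi_1\cdot\xi_2=s_1s_2 ,
\end{equation}
so they preserve these products too. Differentiating the last two along $\xi_1$
shows that $[\xi_1,\xi_2]$ is orthogonal to $\xi_2$ and $\xi_1$. It is also
orthogonal to $dx$. By (\ref{F2}) it vanishes on the open set $\{P\neq0\}$.
Being Killing, it vanishes everywhere.

The closure of the group generated by $\xi_1,\xi_2$ in
$\operatorname{Isom}(\CS)$ is therefore a torus $T$ that preserves $x$. An
effective torus action is free on a dense open set, and the orbits have
dimension at most two where $dx\neq0$. Hence $T=\bR^2/\Lambda$, with generators
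$\xi_1,\xi_2$.

{\it The orbit space.} By Mostert's theorem \cite{mostert}, $\CS/T$ is a circle
or a closed interval, and only the ends of an interval can be non-principal
orbits. By (\ref{F1}) and (\ref{F2}), an orbit is two-dimensional where
$P\neq0$ and is a circle where $P=0$. The minimum $x_1$ and the maximum $x_2$ of
$x$ give two distinct circle orbits. So $\CS/T$ is an interval with these as
its ends, and $dx\neq0$ between them. Thus $x$ identifies $\CS/T$ with
$[x_1,x_2]$. By Lemma 3.2, $y=\sigma^{1/2}X$ is a curve obeying (\ref{line}).

{\it The fields.} Equations (\ref{F1}) and (\ref{main}) give
$|P|^2=4\Pi/\sigma^3$, that is $|dx|^2=4\Pi/\sigma$. So $\Pi$ is positive in the
interior and zero at the ends. The zeros are simple, because $\Pi$ is analytic
and the ends lie at finite distance.

Choose angles $\varphi_1,\varphi_2$ that are constant along $\nabla x$, with
$\xi_a=\partial/\partial\varphi_a$. Then (\ref{gram}), (\ref{main}) and
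(\ref{flux}) give
\begin{equation}\label{three}
\begin{gathered}
\gamma=\sigma\Big[d\varphi_1^2+d\varphi_2^2+\frac{dx^2}{4\Pi}\Big]-\theta^2,
\qquad \theta=s_2\,d\varphi_1-s_1\,d\varphi_2,\\
\Ft^I=d(X^I\theta),\qquad h=\frac{c\,\xi_1-d\sigma}{\sigma},\qquad
\alpha=-\frac{c\nu}{\sigma^2},\qquad \Delta=\alpha^2 .
\end{gathered}
\end{equation}
For $\Ft^I$ we used that a two-form in three dimensions is fixed by its
contractions with two independent vectors. By (\ref{F2}) the volume form is
$-\frac12dx\wedge d\varphi_1\wedge d\varphi_2$. The substitution $r=\sigma\rho$
turns (\ref{three}) into (\ref{five}).

{\it The lattice.} Write $\ell_a=\ell(x_a)$ and $\sigma_a=\sigma(x_a)$, so that
$\sigma_a^3=\ell_a^2+\nu^2$. From (\ref{three}),
\[
|\nu\xi_1-\ell_a\xi_2|^2
=\sigma^{-2}\big[\sigma_a^3\Pi+\nu^2(\ell-\ell_a)^2\big].
\]
The distance $R$ from the end $x_a$ satisfies
$R^2\sim\sigma_a(x-x_a)/\Pi'(x_a)$. Hence
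\begin{equation}\label{norm}
|m_a|/R\longrightarrow1\qquad\text{as }x\to x_a .
\end{equation}
The isotropy group at $x_a$ acts faithfully on the normal plane of the orbit and
preserves its orientation, so it is a circle. By (\ref{norm}), $m_a$ generates
this circle with period $2\pi$. Thus $\Lambda$ is adapted. $\square$

\subsection{Every profile is realised}

\st{Proposition 5.3} A profile with an adapted lattice defines a horizon through
(\ref{three}).

\pf {\it Smoothness.} Let $\CS$ be $[x_1,x_2]\times\bR^2/\Lambda$ with the circle
generated by $m_a$ collapsed at $x_a$. Near that end choose $2\pi$-periodic
angles $\phi,\phi'$ with $\partial_\phi=m_a$, and put $|x-x_a|=\varrho^2$. The
vector $m_a$ spans the kernel of the orbit metric at $x_a$. Therefore
\[
\gamma=G_1\,d\varrho^2+G_2\,\varrho^2d\phi^2+2G_3\,\varrho^2d\phi\,d\phi'
+G_4\,d\phi'^2 ,
\]
where the $G$'s are analytic in $\varrho^2$ and $G_1(0),G_4(0)>0$. By
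(\ref{norm}), $G_1(0)=G_2(0)$. So $\gamma$ is smooth on $\CS$. So are $x$,
$\sigma$, $X^I$, $s:=(\ell+i\nu)/\sigma$ and
$\xi:=\partial_{\varphi_1}+i\partial_{\varphi_2}$. Orient $\CS$ by
$-\frac12dx\wedge d\varphi_1\wedge d\varphi_2$. It suffices to verify identities
between smooth fields on $x_1<x<x_2$.

{\it The spinors.} Fix a spin structure, with spinor bundle $\mathbb S$, and
consider $\mathsf M=\frac12(s+\xi\cdot\tau)$. The metric (\ref{three}) satisfies
(\ref{gram}). Hence $\det\mathsf M=0$ and
$\operatorname{tr}\mathsf M^\dagger\mathsf M=\sigma>0$, so $\mathsf M$ has rank
one everywhere. Let $E=(\ker\mathsf M)^\perp$. Let $\psi$ be the tautological
unit section of $\mathbb S\otimes E^*$, and put $\eta=\mathsf M\psi$. Then
$\mathsf M=\eta\psi^\dagger$, so the bilinears of $\psi,\eta$ are $s,\xi,\sigma$.

Define $Z,W,P,N$ from these spinors. By (\ref{F2}) and our orientation,
$\sigma P=-dx$. Differentiating (\ref{line}) then gives
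$d\sigma=-\Phi\sigma P$ and $dX^I=\frac32D^IP$. Define $\alpha$ and $u$ by
(\ref{main}), and put
\[
h=\Phi P-u,\qquad f=h-2\Phi Z,\qquad g^I=-\tfrac32D^IN,\qquad L^I=0 .
\]
These fields are smooth on $\CS$, and the algebraic equations in (\ref{ksep})
and (\ref{ksem}) hold.

The pointwise computation (\ref{cross}) applies to these fields. Also
$ds=(\frac12c+\Phi s)P$, from the definition of $s$. Thus $ds=i\,\xi\times f$,
and (\ref{flux}) follows as before. So the two-form dual to $fX^I+g^I$ is
$d(X^I\theta)$, and our fields are those of (\ref{three}).

{\it The derivative of $\xi$.} Since $\xi$ is Killing,
$\nabla_i\xi_j=\e_{ijk}\omega'_k$ for some $\omega'$. Since $\xi$ and $\bar\xi$
commute,
\[
\xi\times\omega'=\tfrac12d(\xi\cdot\xi)=s\,ds,\qquad
\bar\xi\times\omega'=\tfrac12d(\xi\cdot\bar\xi)=d\sigma-\tfrac12d|s|^2 .
\]
These two relations determine $\omega'$. The vector $\omega$ of (\ref{dxi})
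satisfies the first. For the second, $\bar\xi\times\xi=i\sigma P$ gives
\[
\bar\xi\times\omega=d\sigma-\tfrac i2\alpha\sigma P-s\,d\bar s ,
\]
and $s\,d\bar s-\bar s\,ds=ics_2P=-i\alpha\sigma P$. So $\omega'=\omega$, and
(\ref{dxi}) holds.

{\it The differential spinor equations.} Together, the two formulae in
(\ref{dxi}) say that
\[
\nabla_i\mathsf M=(\mathsf B_i-\mathsf E_i)\mathsf M
+\mathsf M(\mathsf E_i+\mathsf B_i).
\]
Choose any unitary connection on $E^*$ and substitute
$\mathsf M=\eta\psi^\dagger$. We find that the differential equations in
(\ref{ksep}) and (\ref{ksem}) hold up to terms $\mu_i\psi$ and
$-\bar\mu_i\eta$, for a complex one-form $\mu$. The relations $|\psi|=1$ and
$h-f=2\Phi Z$ give $\operatorname{Re}\mu=0$. So $\mu$ can be absorbed into the
connection. Both equations then hold for a global connection
$\nabla-\frac{3i}2\CA$, and hence so does (\ref{Omega}).

{\it The curvature of $\CA$.} Use a local gauge in which the components of
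$\psi$ in a torus-invariant frame depend only on $x$. Then $\CA$ is invariant,
and the spinorial Lie derivative
$\nabla_\xi\psi+\frac i2\omega\cdot\tau\,\psi$ vanishes. Pair it with $\psi$ and
use (\ref{Omega}):
\[
3\CA(\xi)=\xi_i\Omega_{ij}Z_j+\omega\cdot Z
=\alpha s-i\Phi s-iZ\cdot ds+is\,f\cdot Z .
\]
In this expression $\alpha=-cs_2/\sigma$ and
\[
Z\cdot ds=\tfrac12\big(\tfrac12c+\Phi s\big)|P|^2,\qquad
f\cdot Z=-\frac{cs_1}\sigma-\Phi\big(2-\tfrac12|P|^2\big).
\]
With (\ref{F1}) we obtain $3\CA(\xi)=-ic-3i\Phi s$. Since $\theta(\xi)=-is$, the
form $\CA-\Phi\theta+\frac13c\,d\varphi_2$ is a function of $x$ times $dx$.
Hence $d\CA=d(\Phi\theta)=v_I\Ft^I$, as required.

{\it The field equations.} We have $d\Ft^I=0$, $u\cdot P=0$ and
$\Delta=\alpha^2$. By Lemma A.1, it remains only to check (\ref{dh}). From
(\ref{dxi}) and (\ref{F3}),
\[
\curl\xi_1=-\alpha\xi_1-2\Phi\xi_2-2s_2f,\qquad P\times\xi_1=2\xi_2+s_2N .
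\]
Therefore
\[
\curl h=\frac c\sigma\big(\curl\xi_1+\Phi P\times\xi_1\big)
=\alpha(u+2f-\Phi N)=\alpha(f-2\Phi N).
\]
Since $d\alpha=2\Phi\alpha P$, the right-hand side equals
$d\alpha+\alpha(h-6\Phi Z)$, which is (\ref{dh}). So all field equations hold,
and the solution is supersymmetric by (R1). $\square$

\medskip
This completes the proof of Theorem A.

\subsection{The topology}

\st{Corollary 5.4} If $\nu\neq0$, a profile always has an adapted lattice, and
$\CS$ is $S^3$ or a lens space. If $\nu=0$, it has one if and only if
$m_1=\pm m_2$, and then $\CS\cong S^1\times S^2$. The second case is exactly the
case $\alpha\equiv0$.

\pf The manifold $\CS$ is a union of two solid tori with meridians $m_1$ and
$m_2$. It is $S^1\times S^2$ if these are parallel, and $S^3$ or a lens space
otherwise. By (\ref{merid}), $\det(m_1,m_2)$ is a non-zero multiple of
$c\nu(x_2-x_1)$. By our convention $c\nu=0$ exactly when $\nu=0$, and by
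(\ref{three}) this is the condition $\alpha\equiv0$.

If $m_1,m_2$ are independent, then $2\pi m_1$ and $2\pi m_2$ generate an adapted
lattice. If they are parallel, they can both be primitive in a lattice exactly
when they agree up to sign. $\square$

\section{Black rings with varying moduli}

From now on $\nu=0$. Then (\ref{five}) is a warped product of a surface with
coordinates $(x,\varphi_2)$ and a three-dimensional space. That space is locally
$AdS_3$ of radius $2/c$, or flat if $c=0$. Put $w=\CV(y)=\sigma^{3/2}$, so that
$\Pi=w^2-\ell^2$. Differentiating (\ref{line}) gives
\begin{equation}\label{wder}
C(y,y',\cdot)=3v,\qquad w'=\tfrac32v(y),\qquad w''=\tfrac12C(y,y',y').
\end{equation}
Also $\sigma'=\Phi$ and $\Phi'=-3\kappa/(2\sigma)$. So (\ref{vsg}) gives
\begin{equation}\label{Uw}
\chi^2U=(w^2)''/\sigma .
\end{equation}
A subscript $a=1,2$ denotes the value at $x_a$.

\subsection{The balance condition}

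\st{Proposition 6.1} A profile with $\nu=0$ has an adapted lattice if and only
if (T) or (A) holds. In that case its moduli are not constant.

\pf At the ends $\ell_a=\ve_aw_a$, so
\[
\Pi'_a=2w_a(w'_a-\ve_a\ell'),\qquad \Pi'_1>0>\Pi'_2 .
\]
By (\ref{merid}), the condition $m_1=\pm m_2$ is therefore
\begin{equation}\label{balance}
w'_1+w'_2=(\ve_1+\ve_2)\,\ell' .
\end{equation}
If $\ve_1=-\ve_2$, then by (\ref{wder}) this reads $v(y_1+y_2)=0$, which is (A).

Suppose $\ve_1=\ve_2$. The overall sign of $p$ does not affect (T), so take
$p=y_2-y_1$, and put $q=y_2+y_1$. Subtracting (\ref{line}) at the two ends gives
\begin{equation}\label{pq}
C(p,q,\cdot)=6(x_2-x_1)\,v .
\end{equation}
Hence
\begin{align*}
w_2-w_1&=\tfrac18C(p,q,q)+\tfrac1{24}C(p,p,p),\\
\tfrac12(x_2-x_1)(w'_1+w'_2)&=\tfrac34(x_2-x_1)\,v(q)=\tfrac18C(p,q,q).
\end{align*}
Since $\ve_1\ell'=(w_2-w_1)/(x_2-x_1)$, equation (\ref{balance}) says that the
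two left-hand sides are equal. This is (T). We note for later that in this case
$w'_1>\ve_1\ell'>w'_2$. So $v(p)<0$, and by (\ref{pq})
\begin{equation}\label{ppq}
C(p,p,q)<0 .
\end{equation}

Finally, suppose $X$ were constant. Then $D^I=0$ by (\ref{dX}), so
$\sigma'=\Phi$ is a non-zero constant. The vector $p$ would be a non-zero
multiple of $X$, and both (T) and (A) would fail. $\square$

\medskip
Together with Corollary 5.4, this proves Theorem B(i). At the two poles
$X^I\theta=-\ve_ay_a^I\,d\varphi_2$. So the flux of $\Ft^I$ through the sphere
is $p^I$ times the period of $\varphi_2$, up to an overall sign.

\subsection{Complete scalar manifolds}

The manifold $\CM$ is geodesically complete if and only if it is closed in
$\bR^n$ \cite{cns}. It is then a connected component of $\{\CV=1\}$, and $\CK$
is a connected component of $\{\CV>0\}$. This is the only consequence of
completeness that we use.

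\st{Theorem 6.2} Let $\CM$ be complete. If there is a horizon with
$\CS\cong S^1\times S^2$ and varying moduli, then $\Phi$ has a zero on $\CM$.

\pf The horizon has $P\not\equiv0$, so by Theorem B(i) it satisfies (T) or (A).
In case (A), $v(y_1)=-v(y_2)$, so $\Phi$ vanishes somewhere on the horizon
itself.

In case (T), consider the line $z(\lambda)=q+\lambda p$, which passes through
$2y_1$ and $2y_2$ at $\lambda=\mp1$. Put $B=C(p,q,q)$ and $G=-C(p,p,q)$. By
(\ref{ppq}), $G>0$. Because $C(p,p,p)=0$,
\[
C(z,z,z)=C(q,q,q)+3B\lambda-3G\lambda^2 .
\]
This is a concave function of $\lambda$. It is positive at $\lambda=\pm1$, and
hence at $\lambda=0$. At $\lambda_0=B/G$ it takes the same value as at
$\lambda=0$. By concavity it is positive on the smallest interval containing
$-1$, $1$ and $\lambda_0$.

So $z(\lambda_0)$ lies in the same component of $\{\CV>0\}$ as $y_1$, and that
component is $\CK$. By (\ref{pq}),
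\[
6(x_2-x_1)\,v\big(z(\lambda_0)\big)=B-G\lambda_0=0 .
\]
Thus $\Phi$ vanishes at the point of $\CM$ on the ray through $z(\lambda_0)$.
$\square$

\st{Theorem 6.3} In any model, complete or not, suppose $\Phi(X_0)=0$ for some
$X_0\in\CM$. Then there is a horizon with $\CS\cong S^1\times S^2$ and varying
moduli.

\pf Take $k_I=X_{0I}$, and let $y(x)$ be the local solution of (\ref{line}) with
$y(0)=X_0$. By (\ref{wder}), $w'(0)=0$, and $y'(0)$ is a non-zero vector tangent
to $\CM$. Hence $w''(0)=-Q(y',y')<0$.

So $w$ is strictly concave near $0$, and we can choose $x_1<0<x_2$ in this
region with $w'_1+w'_2=0$. Let $\ell$ be the affine function with $\ell_1=w_1$
and $\ell_2=-w_2$. Its slope is negative. The function $w-|\ell|$ is strictly
concave and vanishes at both ends. It is therefore positive in between, with
non-zero derivative at the ends.

We have constructed a profile with $\nu=0$ that satisfies (A). Propositions 6.1
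and 5.3 give the horizon. $\square$

\st{Lemma 6.4} If $\CM$ is complete and $X_*\in\CM$ is a supersymmetric $AdS_5$
vacuum, then $\Phi/\Phi(X_*)\geq1$ on $\CM$. In particular $\Phi$ has no zero.

\pf This follows from the known convexity of $\CK$ (see \cite{cns}), but a direct
argument is short. On $\CM$ the Hessian of $\CV^{1/3}$ is
$X_IX_J-\frac23Q_{IJ}$, which is negative semi-definite. By homogeneity,
$\CV^{1/3}$ is concave on every segment in $\CK$.

Consider the set of $X\in\CM$ for which the segment $[X_*,X]$ lies in $\CK$. It
is non-empty and open. On each such segment $\CV\geq1$, by concavity. The same
bound holds on a limit of such segments, which therefore lies in the component
$\CK$. So the set is also closed, and it is all of $\CM$.

Comparing $\CV^{1/3}$ with its tangent plane at $X_*$ now gives
$1\leq X_{*I}X^I=\Phi(X)/\Phi(X_*)$. $\square$

\medskip
Theorems 6.2 and 6.3 and Lemma 6.4 prove Theorem B(ii).

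\subsection{Two explicit rings}

\st{Example 6.5 (the $STU$ model)} Take $\CV=y^1y^2y^3$ on the positive octant,
and $v=\frac13(1,1,-1)$. Put
\[
(H_1,H_2,H_3)=(x,\ x-1,\ 12-x),\qquad H=H_1H_2H_3 .
\]
Then $\sigma=H^{1/3}$ and $X^I=H^{1/3}/H_I$ solve (\ref{line}). With
$\ell=-\sqrt6\,x$ and $\nu=0$,
\[
\Pi=H-6x^2=x(x-3)(4-x),
\]
so we have a profile on $[3,4]$. Since $\Pi'(3)=3$ and $\Pi'(4)=-4$, we get
$m_1=-m_2=(0,\sqrt6)$. Writing $\varphi_2=\sqrt6\,\phi$, the solution is
\begin{equation}\label{stu}
ds^2=H^{1/3}\Big[ds^2(AdS_3)+\frac{dx^2}{4\Pi}+\frac{6\Pi}H\,d\phi^2\Big],
\qquad F^I=d\Big(\frac{6x}{H_I}\Big)\wedge d\phi .
\end{equation}
The $AdS_3$ factor has radius $1/\sqrt6$, the angle $\phi$ has period $2\pi$,
and $\varphi_1$ may have any period.

The sphere is smooth at both poles. Its fluxes are
$\frac1{2\pi}\int F^I=(0,-1,1)$, in agreement with (T). On $[3,4]$,
\[
\Phi=\frac{-3x^2+26x-12}{3H^{2/3}}>0,\qquad
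\chi^2U=\frac{26-6x}{H^{1/3}}>0 .
\]
So (\ref{stu}) is a varying-moduli ring that satisfies every hypothesis of
\cite[Theorem B]{source} except $\alpha\not\equiv0$. The zero of $\Phi$ required
by Theorem 6.2 lies on $X^3=X^1+X^2$, away from the horizon.

\medskip
The second example uses a general construction of rings of type (T).

\st{Lemma 6.6} Suppose that $q\in\CK$ and $p\in\bR^n$ satisfy
\[
C(p,p,p)=0,\qquad C(p,p,q)<0,\qquad C(p,q,\cdot)=3v .
\]
Then for all small $\lambda>0$ there is a varying-moduli ring horizon with
$y_1=q-\lambda p$ and $y_2=q+\lambda p$. Its curve $y$ tends to $q$ as
$\lambda\to0$.

\pf Put $k=\frac16\big[C(q,q,\cdot)+\lambda^2C(p,p,\cdot)\big]$. Then
$q\pm\lambda p$ solve (\ref{line}) at $x=\pm\lambda$. By the inverse function
theorem near $q$, they are joined by a solution $y(x)$ on $[-\lambda,\lambda]$.

As $\lambda\to0$, (\ref{wder}) gives $y'\to p$ and
$w''\to\frac12C(p,p,q)<0$ uniformly. So $w$ is strictly concave for small
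$\lambda$. Let $\pm\ell$ be its chord, with the sign chosen so that
$\ell'\leq0$. This is a profile with $\nu=0$, and it satisfies (T). $\square$

\st{Example 6.7 (a ring and an $AdS_5$ vacuum in one model)} Let $n=3$, with
standard basis $e_1,e_2,e_3$. Define $C$ by $C_{222}=0$ and
\[
C(e_1,\cdot,\cdot)=\begin{pmatrix}1&2&3\\2&-1&1\\3&1&2\end{pmatrix},\qquad
C(e_3,\cdot,\cdot)=\begin{pmatrix}3&1&2\\1&-9&-1\\2&-1&1\end{pmatrix}.
\]
Take $v=\frac13(2,-1,1)$. For $z=ae_1+be_3$ with $a,b\geq0$ not both zero,
\begin{align*}
C(z,z,z)&=a^3+9a^2b+6ab^2+b^3>0,\\
\det C(z,\cdot,\cdot)&=10a^3+57a^2b+35ab^2+b^3>0 .
\end{align*}
The principal minor of $C(z,\cdot,\cdot)$ on the indices $1,3$ is
$-(7a^2+5ab+b^2)<0$. So $C(z,\cdot,\cdot)$ has signature $(1,2)$. Hence $Q>0$
along the arc in which these rays meet $\{\CV=1\}$. Clearly $\Phi>0$ there too.
Let $\CM$ be a connected neighbourhood of the arc on which both inequalities
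hold.

Since $C(e_3,e_3,\cdot)=3v$, the point $6^{1/3}e_3$ is a supersymmetric $AdS_5$
vacuum. Moreover $C_{222}=0$, $C_{122}=-1$ and $C(e_1,e_2,\cdot)=3v$. So Lemma
6.6 applies with $q=e_1$ and $p=e_2$, and gives smooth varying-moduli rings.

As $\lambda\to0$ we have $(w,w',w'')\to(\frac16,1,-\frac12)$, so
$(w^2)''\to\frac{11}6$. By (\ref{Uw}), $U>0$ on these horizons for small
$\lambda$. By Theorem B(ii), $\CM$ has no complete extension. So completeness
cannot be dropped from that statement.

\medskip
Examples 6.5 and 6.7 prove Theorem B(iii).

\section{Conclusion}

Every compact supersymmetric horizon of gauged $D=5$ supergravity with abelian
vector multiplets is either locally homogeneous or of the form (\ref{five}).
This holds with no condition on symmetry, on the superpotential or on the
potential. The varying-moduli horizons with $\alpha\equiv0$, whose topology was
open, are exactly the varying-moduli rings. They are the solutions of (T) or
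(A). In a complete model they occur precisely when the superpotential has a
zero on the scalar manifold.

For a complete model with a supersymmetric $AdS_5$ vacuum, the only ring horizon
left is therefore the product $AdS_3\times S^2$, with constant moduli and
$3\chi^2K>\Phi^2$. We have not decided whether it extends to an asymptotically
$AdS_5$ black ring, which is the second problem posed in \cite{source}. The same
global question arises for the horizons of Example 6.7. Neither can be settled
by the near-horizon equations, which these geometries satisfy.

\appendix

\section{The near-horizon field equations}

Put $B_I=Q_{IJ}b^J$ and $\hat v^I=Q^{IJ}v_J$. When $L^I=0$, the independent
equations of \cite{kayani}, also listed in \cite[Appendix B]{source}, are
$d\Ft^I=0$ and the following four. The Maxwell equation is
\begin{equation}\label{Max}
\curl B_I-h\times B_I
=Q_{IJ}\big[d(\alpha X^J)-\alpha hX^J\big]+\tfrac12\alpha\,C_{IJK}X^Jb^K .
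\end{equation}
The Einstein equations are
\begin{align}
\nabla\cdot h-|h|^2-2\Delta
&=-2\alpha^2-\tfrac23Q(b_k,b_k)-\tfrac43\chi^2U,\label{Epm}\\
R_{ij}&=-\nabla_{(i}h_{j)}+\tfrac12h_ih_j+Q(\nabla_iX,\nabla_jX)-Q(b_i,b_j)
\notag\\
&\quad+\delta_{ij}\big[\tfrac12\alpha^2+\tfrac23Q(b_k,b_k)
-\tfrac23\chi^2U\big].\label{Eij}
\end{align}
The scalar equation states that, for all $z$ with $X_Iz^I=0$,
\begin{multline}\label{Sc}
3z^I(\nabla^2X_I-h\cdot\nabla X_I)-\tfrac12C(z,\nabla_iX,\nabla_iX)
-\tfrac12C(z,g_i,g_i)\\
-4f_i\,Q(z,g_i)+\tfrac92C(z,\hat v,\hat v)=0 .
\end{multline}
The remaining Einstein equations follow from these by the contracted Bianchi
identity.

\st{Lemma A.1} Suppose that (\ref{ksep}) and (\ref{ksem}) hold with $|\psi|=1$
and $\eta\neq0$. Suppose also that $d\Ft^I=0$, $d\CA=v_I\Ft^I$ and $u\cdot P=0$.
Then (\ref{Eij}) and (\ref{Sc}) hold, (\ref{Epm}) is equivalent to
$\Delta=\alpha^2$, and (\ref{Max}) is equivalent to
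\begin{equation}\label{dh}
\curl h=d\alpha+\alpha(h-6\Phi Z).
\end{equation}

\pf Lemma 3.1 holds under these hypotheses. It gives $d\Phi=\frac32\kappa P$ and
\[
Q(b_i,b_j)=\tfrac32f_if_j+\tfrac94\kappa N_iN_j,\qquad
Q(\nabla_iX,\nabla_jX)=\tfrac94\kappa P_iP_j .
\]
Contract $\nabla\cdot b^I=0$ with $X_I$ and use $P\cdot N=0$. This gives
$\nabla\cdot f=0$. Since $h=f+2\Phi Z$ and $\zeta=f-\Phi Z$, we obtain
\begin{equation}\label{divh}
\nabla\cdot h=-2\nabla\cdot\zeta=2\nabla\cdot(\Phi Z)
=\tfrac32\kappa|P|^2+4\Phi\,\zeta\cdot Z .
\end{equation}

{\it Equation} (\ref{Epm}). We have $|h|^2-|f|^2=4\Phi\,\zeta\cdot Z+8\Phi^2$ and
$|P|^2+|N|^2=4$. With (\ref{divh}) and (\ref{vsg}), the equation reduces to
\[
2(\Delta-\alpha^2)=6\kappa-8\Phi^2+\tfrac43\chi^2U=0 .
\]

{\it Equation} (\ref{Max}). Lemma 3.1 gives
\[
B_I=\tfrac32(hX_I-dX_I)-3v_IZ,\qquad \curl Z=h\times Z-\alpha Z .
\]
So the left-hand side is $\frac32X_I\curl h+3\alpha v_IZ$. Using
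$C_{IJK}X^Jb^K=9X_If-2B_I$, the right-hand side is
$\frac32X_I(d\alpha-2\alpha h+3\alpha f)+3\alpha v_IZ$. The two agree exactly
when (\ref{dh}) holds.

{\it Equation} (\ref{Sc}). Put $J=C(z,D,D)$. From $dX_I=-(v_I-\Phi X_I)P$ and
$h\cdot P=\Phi|P|^2$, the first term is $-3v(z)\nabla\cdot P$. The next two sum
to $-\frac92J$, and the fourth is $6v(z)f\cdot N$. Since
$\hat v=D+\frac23\Phi X$, the last is $\frac92J-12\Phi v(z)$. The total is
\[
-3v(z)\big[\nabla\cdot P-2f\cdot N+4\Phi\big],
\]
which vanishes by (\ref{dZ}).

{\it Equation} (\ref{Eij}). Let $G_{ij}$ be the Einstein tensor of $\gamma$. In
three dimensions,
\[
\e_{ikl}\hat\nabla_k\hat\nabla_l\psi
=-\tfrac i2G_{ij}\tau_j\psi-\tfrac{3i}2v_Ib^I_i\,\psi .
\]
Evaluate the left-hand side with (\ref{Omega}), and use
$\psi=-Z\cdot\tau\,\psi$. The spinors $\tau_j\psi$ are linearly independent over
$\bR$, so
\[
-G_{ij}+3v_Ib^I_iZ_j
=\e_{ikl}\nabla_k\Omega_{lj}+\tfrac12\e_{ikl}\e_{jmn}\Omega_{km}\Omega_{ln}.
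\]
Since $v_Ib^I=\Phi f-\frac32\kappa N$, the symmetric part is
\[
G_{ij}=\delta_{ij}\big(\nabla\cdot\zeta-\tfrac14\alpha^2\big)
-\nabla_{(i}\zeta_{j)}-\zeta_i\zeta_j
+3\big(\Phi f-\tfrac32\kappa N\big)_{(i}Z_{j)} .
\]
Substitute $\zeta=h-3\Phi Z$ in the derivative and use (\ref{dZ}). Then reverse
the trace, using (\ref{divh}). The result is
\begin{align*}
R_{ij}&=-\nabla_{(i}h_{j)}-\zeta_i\zeta_j+3\Phi^2Z_iZ_j+9\kappa Z_{(i}W_{j)}\\
&\quad+\delta_{ij}\big[\tfrac12\alpha^2+|f|^2-4\Phi^2+6\kappa
-3\kappa\,Z\cdot W\big].
\end{align*}
This is (\ref{Eij}), because
\[
\tfrac12h_ih_j-\tfrac32f_if_j=3\Phi^2Z_iZ_j-\zeta_i\zeta_j,\qquad
P_iP_j-N_iN_j=4Z_{(i}W_{j)},
\]
and $|N|^2=2-2Z\cdot W$. $\square$

\end{document}
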